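\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Dimension of punctual nested Hilbert schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use torus actions to compute the dimension of the variety of pairs of ideals $I\subset J\subset\C[[x,y]]$ of colengths $n$ and $m$. It is at most $m+n+1-\lceil\sqrt{8m}\,\rceil$, with equality when $n\ge 9m/2$. With $d=n-m$, it is also at most $m+\lfloor d(d+6)/12\rfloor$, with equality when $m\ge d(d+2)/2$. So for every fixed $m$, and for every fixed $d$, the dimension is determined for all but finitely many $n$. We also show that the point counts of these varieties over finite fields determine the class numbers of the unitriangular groups.
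\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the punctual nested Hilbert scheme $H_{m,n}$. It parametrizes pairs $Z'\subset Z$ of subschemes of lengths $m$ and $n$ of a smooth complex surface, both supported at a given point. We compute its dimension when $n$ is large compared with $m$, and when $n$ is large compared with the gap $d=n-m$. The answers are
\begin{align*}
\dim H_{m,n}&=m+n+1-\lceil\sqrt{8m}\,\rceil &&\text{if } n\ge 9m/2,\\
\dim H_{m,n}&=m+\lfloor d(d+6)/12\rfloor &&\text{if } m\ge d(d+2)/2,
\end{align*}
and both expressions are upper bounds for all $1\le m<n$. Each bound comes from a degeneration to a fixed point of a torus. For the first, the torus acts on the Hilbert scheme. For the second, it acts on a Grassmannian of subspaces of the centralizer of a nilpotent matrix, and we count the weights that cannot occur at a fixed point.

The ordinary punctual Hilbert scheme has dimension $n-1$, by the work of Brian\c con and Iarrobino \cite{Br,Ia}, and so does $H_{n-1,n}$ \cite{Ch}. Bulois and Evain \cite{BE} took up the study of $H_{m,n}$ in general. They found when it is irreducible, and showed that its dimension is again $n-1$ for $m=2$ and for $d=2$. The motives for $m=2$ and $m=3$ were computed in \cite{FGLR}. Large families of nested ideals, which give lower bounds for dimensions, are constructed in \cite{RT,GGGL}. The formulas above solve the dimension problem for every value of $m$ and every value of $d$, once $n$ exceeds an explicit threshold. In particular, the dimension stays equal to $n-1$ for all $n$ exactly when the fixed value of $m$, or of $d$, is at most $5$. We do not obtain the exact dimension between the two ranges, that is, for $d$ between about $\sqrt{2m}$ and $7m/2$. There we only prove an estimate, which gives the leading term when $d/\sqrt n\to\infty$.

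Section \ref{motiv} explains a connection with finite groups. Section \ref{nested} collects the geometric facts we need and bounds the fibres of $H_{m,n}$ over the smaller Hilbert scheme. The two formulas are proved in Section \ref{dimension}. Section \ref{conseq} treats small cases, the intermediate range, and point counts.

\section{Group-theoretic motivations}\label{motiv}

Nothing in this section is needed for the proofs of the dimension formulas.

Let $k(U_d(q))$ be the number of conjugacy classes of the group of $d\times d$ unitriangular matrices over $\Fq$. Higman \cite{Hi} showed that it is at least $q^{d^2/12+o(d^2)}$, and the conjecture that bears his name asserts that it is a polynomial in $q$. Pak and Soffer \cite{PS} checked this for $d\le16$, and they expect it to fail for $d\ge 59$. The sharper lower bounds involve the integer
$$\nu(d)=\lfloor d(d+6)/12\rfloor\,;$$
see \cite{Lim} and the work of Vera-L\'opez and Arregi quoted there.

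The same integer appears in our second formula. This may be surprising, since $U_d(q)$ has to do with a complete flag, whereas a point of $H_{m,n}$ is a flag with two steps. The reason is that an ideal $J$ of large colength can have many generators, and these induce a complete flag on $J/I$. A relation of this kind between maximal parabolic subgroups and unitriangular groups was found by Evseev \cite{Ev}. In Section \ref{finite} we shall recover $k(U_d(q))$ exactly from the point counts of the varieties $H_{m,m+d}$.

\section{Punctual nested Hilbert schemes}\label{nested}

Here we fix the notation and describe $H_{m,n}$ in two ways, by Hilbert functions and by matrices. The ground field is $\C$, except in Section \ref{finite}.

\subsection{Hilbert function strata}
Let $R=\C[[x,y]]$, with maximal ideal $\fm$. We write $H_n$ for the projective variety of ideals of colength $n$ in $R$, and
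$$H_{m,n}=\{(J,I)\in H_m\times H_n\mid I\subset J\}.$$
Unless we say otherwise, $1\le m<n$ and $d=n-m$.

Let $\pi=(\pi_1>\dots>\pi_s>0)$ be a strict partition of $m$. Denote by $Z_\pi\subset H_m$ the set of ideals $J$ such that the local ring $R/J$ has the same Hilbert function as
$$R/(x^{\pi_1},x^{\pi_2}y,\dots,x^{\pi_s}y^{s-1},y^s).$$
A \emph{run} of $\pi$ is a maximal string of parts that are consecutive integers. If the runs have lengths $e_1,e_2,\dots$, we set $c(\pi)=\sum_i e_i(e_i+1)/2$. The following is classical \cite{Br,Ia}.

\begin{prop}\label{strata}
The sets $Z_\pi$ are locally closed and partition $H_m$, and $\dim Z_\pi=m-c(\pi)$. Every $J\in Z_\pi$ satisfies $\fm^{\pi_1}\subset J\subset\fm^s$ and $\fm^{\pi_1-1}\not\subset J$.
\end{prop}

Let $\rho$ be a strict partition of $n$ with $t$ parts, and suppose that $\pi_1\le t$. Then $I\subset\fm^t\subset J$ for all $J\in Z_\pi$ and $I\in Z_\rho$, so that
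\begin{equation}\label{product}
\dim H_{m,n}\ge m+n-c(\pi)-c(\rho).
\end{equation}

\subsection{Commuting matrices}\label{matrices}
For a partition $\lambda$ we write $\lambda'$ for its conjugate, regarded as a vector with the Euclidean norm. If $M$ and $N$ are nilpotent $\C[y]$-modules of Jordan types $\mu$ and $\lambda$, then
\begin{equation}\label{hom}
\dim\Hom_{\C[y]}(M,N)=\sum_{a,b}\min(\mu_a,\lambda_b)=\langle\mu',\lambda'\rangle .
\end{equation}
Let $A$ be a finite-dimensional algebra, with $A/\rad A=\prod_i\operatorname{Mat}_{r_i}(\C)$. The set $\Nil A$ of its nilpotent elements is the preimage of a product of nilpotent cones. It is therefore irreducible, of codimension $\sum_i r_i$.

\begin{lemma}\label{line}
The set of $I\in H_n$ contained in $(y,x^t)$ has dimension at most $n-t$.
\end{lemma}

\begin{proof}
For such an $I$, multiplication by $y$ on $R/I$ has $b\ge t$ Jordan blocks. Fix a $\C[y]$-module $M$ of this Jordan type and let $A=\End_{\C[y]}M$, so that $\sum_i r_i=b$. The ideals with $R/I\simeq M$ as $\C[y]$-modules correspond to the $A^\times$-orbits of pairs $(\xi,v)\in\Nil A\times M$ such that $v$ generates $M$ under $\xi$ and $y$. These orbits are free. So the ideals form a set of dimension at most $(\dim A-b)+n-\dim A\le n-t$.
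\end{proof}

Next we recall the matrix description of $H_{m,n}$ used in \cite{BE}. Let $V=\C^n$, let $F\subset V$ be a subspace of dimension $d$, and let $P\subset GL(V)$ be its stabilizer, with Lie algebra $\fp$. Put
$$\cN=\{(\xi,\eta)\in\fp\times\fp\mid \xi,\eta\text{ nilpotent},\ \xi\eta=\eta\xi\}.$$
A point of $\cN$ makes $V$ into an $R$-module. If $v$ generates this module, the annihilators of $V/F$ and $V$ form a point of $H_{m,n}$. This defines a surjection from an open subset of $\cN\times V$ onto $H_{m,n}$, whose fibres are free $P$-orbits. Hence
\begin{equation}\label{adhm}
\dim H_{m,n}\le n+\dim\cN-\dim P.
\end{equation}

\subsection{Torus action}
The torus $(\C^\ast)^2$ rescales $x$ and $y$. Its fixed points in $H_m$ are the monomial ideals. The projection $H_{m,n}\to H_m$ is proper and equivariant, so the dimension of a fibre cannot decrease when we pass to a limit under a one-parameter subgroup.

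\begin{prop}\label{fibre}
The fibre of $H_{m,n}$ over any $J\in Z_\pi$ has dimension at most $n-\pi_1$.
\end{prop}

\begin{proof}
Let $t=\pi_1$. The $(t-1)$-th powers of linear forms span $\fm^{t-1}/\fm^t$. After a linear change of coordinates we may thus assume that $x^{t-1}\notin J$.

Give $x$ and $y$ the weights $N+1$ and $N$. The limit $J_0$ of $J$ under the corresponding one-parameter subgroup is generated by the lowest weight forms of the elements of $J$. For large $N$ it is a monomial ideal. If $x^{t-1}$ were in $J_0$, then $J$ would contain an element $x^{t-1}+g$, where all monomials of $g$ have weight greater than $(N+1)(t-1)$. Such monomials have degree at least $t$, so $g\in J$, which is a contradiction. Therefore $J_0\subset(y,x^t)$, and Lemma \ref{line} bounds the fibre over $J_0$.
\end{proof}

\section{Dimension formulas}\label{dimension}

We first deal with the case where $n$ is large compared with $m$, for which the tools are now at hand. The rest of the section concerns the bound in terms of the gap.

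\subsection{The dimension in terms of the smaller length}
Propositions \ref{strata} and \ref{fibre} give
$$\dim H_{m,n}\le m+n+1-\min_\pi K(\pi),\qquad K(\pi)=\pi_1+c(\pi)+1,$$
where $\pi$ runs over the strict partitions of $m$. Suppose that $\pi$ has $s$ parts, and put
$$r=c(\pi)-s=\sum_i\binom{e_i}{2}\ge\sum_i(e_i-1).$$
The last sum is the number of indices $j<s$ with $\pi_j-\pi_{j+1}=1$. It follows that $\pi_j\le\pi_1-2(j-1)+r$ for all $j$. Summing over $j$, we find
$$m\le s(\pi_1+r-s+1)=s\,(K(\pi)-2s)\le K(\pi)^2/8 .$$
So $K(\pi)\ge k$, where $k=\lceil\sqrt{8m}\,\rceil$.

To attain this bound, take $s=\lfloor(k+2)/4\rfloor$ and $t=k-1-s$. Then $-2\le k-4s\le1$, and so
$$s(k-2s)=\frac{k^2-(k-4s)^2}{8}=\Big\lfloor\frac{k^2}{8}\Big\rfloor\ge m,\qquad
m>\frac{(k-1)^2}{8}\ge\frac{(4s-3)^2}{8}\ge s^2-1 .$$
Thus $0\le m-s^2\le s(t-2s+1)$. Add to $(2s-1,\dots,3,1)$ a partition of $m-s^2$ with at most $s$ parts, none larger than $t-2s+1$. The result is a partition $\pi$ of $m$ with $\pi_1\le t$ and $c(\pi)=s$.

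We also have $t\le3(k-1)/4$, whence $t^2<9m/2$. If $n\ge9m/2$, we may enlarge the first part of $(2t-1,\dots,3,1)$ to get a partition $\rho$ of $n$ with $t$ parts and $c(\rho)=t$. Now \eqref{product} gives $\dim H_{m,n}\ge m+n-s-t=m+n+1-k$. This proves the first formula.

\begin{thm}\label{first}
For all $1\le m<n$ one has
$$\dim H_{m,n}\le m+n+1-\lceil\sqrt{8m}\,\rceil,$$
and equality holds if $n\ge9m/2$.\qed
\end{thm}

\subsection{Weight decomposition of a centralizer}
Let $\eta$ be a nilpotent endomorphism of a $d$-dimensional space $F$. Let $\kappa=(\kappa_1,\dots,\kappa_\ell)$ be its Jordan type, and $r_j$ the number of parts of $\kappa$ equal to $j$. The centralizer $C$ of $\eta$ has dimension $\|\kappa'\|^2$. We set
$$\gamma(\kappa)=\sum_{j\ge1}\big(r_j^2+r_jr_{j+1}\big).$$
In the next lemma we bound the dimension of a space of nilpotent matrices by moving it to a fixed point in a Grassmannian. This device is used in \cite{DKK} for Gerstenhaber's theorem and its generalizations.

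\begin{lemma}\label{key}
Let $L\subset C$ be a linear subspace containing $\eta$. Assume that every element of $L$ is nilpotent and has rank at most $\rk\eta$. Then $\dim L\le\|\kappa'\|^2-\gamma(\kappa)$.
\end{lemma}

\begin{proof}
Write $F=\bigoplus_{a=1}^\ell F_a$, where $F_a$ has the basis $\eta^ie_a$, $0\le i<\kappa_a$. Let $T=(\C^\ast)^{\ell+1}$ act on $F$ so that $\eta^ie_a$ has weight $t_a\tau^i$. Conjugation by $T$ rescales $\eta$, and so preserves $C$. The subspaces of $C$ of dimension $\dim L$ that satisfy the hypotheses form a nonempty closed $T$-invariant subset of a Grassmannian. By Borel's fixed point theorem we may assume that $L$ is $T$-invariant.

The weight zero subspace of $C$ consists of the maps that are scalar on each $F_a$. It has dimension $\ell$, and it meets $L$ in $0$ because the elements of $L$ are nilpotent.

Consider now an ordered pair $(a,b)$ with $a\ne b$ and $\kappa_b-\kappa_a\in\{0,1\}$. Define $u,v\in C$ by
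$$u(e_a)=\eta e_b,\qquad v(e_b)=e_a,$$
the other generators being sent to $0$. They have weights $t_bt_a^{-1}\tau$ and $t_at_b^{-1}$ respectively, except that $u=0$ if $\kappa_b=1$. We claim that $u$ and $v$ are not both in $L$.

On $F_a\oplus F_b$ the map $\zeta=u+v$ satisfies $\zeta^2=\eta$. Its image is $F_a\oplus\eta F_b$, so it has corank one. Hence $\eta+\zeta=\zeta(1+\zeta)$ has corank one on $F_a\oplus F_b$, where $\eta$ has corank two. On the other summands $\zeta$ vanishes. So $\rk(\eta+\zeta)>\rk\eta$, which proves the claim.

There are $\sum_jr_j(r_j-1)+\sum_jr_jr_{j+1}$ such ordered pairs, and the weights attached to them are nonzero and all distinct. Since $L$ is the sum of its weight spaces, each pair contributes at least one to its codimension. Adding $\ell=\sum_jr_j$ gives $\gamma(\kappa)$.
\end{proof}

\begin{lemma}\label{wirtinger}
For every partition $\kappa$ of $d$ one has $\frac12\|\kappa'\|^2-\gamma(\kappa)\le d^2/12$.
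\end{lemma}

\begin{proof}
By \eqref{hom}, the right side minus the left side is
$$\sum_{i,j\ge1}\Big(\frac{ij}{12}-\frac{\min(i,j)}{2}+\delta_{i,j}+\frac12\delta_{|i-j|,1}\Big)r_ir_j .$$
The coefficients with $\max(i,j)\ge6$ are nonnegative. Discarding these terms leaves the same expression for the partition formed by the parts of size at most $5$. So we may assume that $\kappa_1\le5$.

Define a function on $\Z/6$ by $w=(\kappa'_5,\kappa'_3,\kappa'_1,\kappa'_2,\kappa'_4,0)$. Since $r_j=\kappa'_j-\kappa'_{j+1}$, we have
$$2\gamma(\kappa)=r_1^2+\sum_{j=1}^{5}(r_j+r_{j+1})^2=\sum_{i\in\Z/6}(w_i-w_{i+1})^2 .$$
The last quadratic form vanishes on the constants. Its smallest eigenvalue on their orthogonal complement is $2-2\cos(\pi/3)=1$. So it is at least $\|w\|^2-d^2/6$, and $\|w\|=\|\kappa'\|$.
\end{proof}

\subsection{Bounding the commuting variety}
We return to the notation of Section \ref{matrices}. Let $W$ be an irreducible component of $\cN$. The additive group acts on $\cN$ by $(\xi,\eta)\mapsto(\xi,\eta+z\xi)$, and being connected it preserves $W$. We exploit this as in Premet's study of nilpotent commuting varieties \cite{Pr}.

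Choose a general point $(\xi,\eta)\in W$. It lies on no other component, and the Jordan types $\lambda$, $\kappa$, $\mu$ of $\eta$ on $V$, $F$, $V/F$ take their generic values on $W$. In particular the ranks of $\eta$ on $V$ and on $F$ are the largest that occur on $W$. Let $A$ be the centralizer of $\eta$ in $\fp$, that is, the endomorphism algebra of the pair of $\C[\eta]$-modules $F\subset V$. The set $\Nil A\times\{\eta\}$ is irreducible and contains $(\xi,\eta)$, so it lies in $W$. Consequently
\begin{equation}\label{generic}
\rk(\eta+\zeta)\le\rk\eta,\qquad \rk(\eta+\zeta)|_F\le\rk\eta|_F\qquad\text{for all }\zeta\in\Nil A .
\end{equation}

This forces $\Nil A=\rad A$. Otherwise $A/\rad A$ would have a matrix factor of size at least two, and the pair $F\subset V$ would decompose as $M\oplus M\oplus M'$ with $M\neq0$. Take $\zeta(a,b,c)=(\eta b,a,0)$. On $M\oplus M$ we have $\eta+\zeta=\zeta(1+\zeta)$, whose kernel has half the dimension of the kernel of $\eta$. This contradicts the first inequality in \eqref{generic}.

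So $\Nil A$ is a linear space containing $\eta$. By the second inequality in \eqref{generic}, its image under restriction to $F$ satisfies the hypotheses of Lemma \ref{key}. The kernel of the restriction is contained in $\Hom_{\C[\eta]}(V/F,V)$. Using \eqref{hom}, we get
\begin{equation}\label{xi}
\dim\Nil A\le\langle\mu',\lambda'\rangle+\|\kappa'\|^2-\gamma(\kappa).
\end{equation}

It remains to count the choices of $\eta$. Let $Y\subset\fp$ be the set of nilpotent elements with Jordan types $\lambda,\kappa,\mu$ on $V$, $F$, $V/F$. Let $G$ be the variety of subspaces of $V$ that are stable under a fixed nilpotent of type $\lambda$, and have type $\kappa$ and quotient of type $\mu$. Counting pairs (nilpotent, subspace) in two ways gives
$$\dim Y+(n^2-\dim P)=(n^2-\|\lambda'\|^2)+\dim G .$$
By \cite{Sp}, the variety of complete flags stable under a nilpotent of type $\lambda$ has dimension $\frac12(\|\lambda'\|^2-|\lambda|)$. Apply this to $\lambda$, $\kappa$ and $\mu$, and consider the stable flags passing through a point of $G$. One obtains $\dim G\le\frac12(\|\lambda'\|^2-\|\kappa'\|^2-\|\mu'\|^2)$, and therefore
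\begin{equation}\label{eta}
\dim Y-\dim P\le-\tfrac12\big(\|\lambda'\|^2+\|\kappa'\|^2+\|\mu'\|^2\big).
\end{equation}

The second projection maps a dense open subset of $W$ to $Y$, and its fibre over $\eta$ lies in $\Nil A$. Adding \eqref{xi} and \eqref{eta} we find
$$\dim W-\dim P\le\tfrac12\|\kappa'\|^2-\gamma(\kappa)-\tfrac12\|\lambda'-\mu'\|^2 .$$
The entries of $\lambda'-\mu'$ are integers with sum $d$, so $\|\lambda'-\mu'\|^2\ge d$. By Lemma \ref{wirtinger} the right side is at most $d^2/12-d/2$. Since dimensions are integers,
\begin{equation}\label{upper}
\dim\cN\le\dim P+\nu(d)-d,\qquad\text{where }\nu(d)=\lfloor d(d+6)/12\rfloor .
\end{equation}

\subsection{The dimension in terms of the gap}
We now construct families that attain this bound. For $d=1$ the surjection $H_{m,n}\to H_n$ already gives $\dim H_{m,n}\ge m=m+\nu(1)$. So let $d\ge2$, and put $s=d-1$.

Fix integers $\delta_1,\dots,\delta_s\ge1$ with $\sum_j\delta_j(d-j)=m$. For $1\le j\le i\le s$, let $p_{ij}(y)$ be a polynomial of degree less than $\delta_j$, with $p_{jj}(0)=0$. Consider the $R$-module with generators $f_0,\dots,f_s$ and relations
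\begin{equation}\label{HB}
y^{\delta_j}f_{j-1}-xf_j+\sum_{i\ge j}p_{ij}(y)f_i=0,\qquad j=1,\dots,s.
\end{equation}
We need the following case of the parametrization of the cells of Ellingsrud and Str\o mme \cite{ES} given by Conca and Valla \cite{CV}. Sending the $f_i$ to the signed maximal minors of the matrix of \eqref{HB} identifies this module with an ideal $J_p\in H_m$, and the map $p\mapsto J_p$ is injective.

Let $u_0,\dots,u_s$ be a basis of $\C^d$, and let $E_j$ be the span of $u_j,\dots,u_s$, with $E_{s+1}=0$. Suppose that $\xi,\eta$ are commuting matrices such that
\begin{equation}\label{triang}
\xi E_j\subset E_{j+1},\quad \eta E_j\subset E_{j+1}\quad(0\le j\le s),\qquad
\eta^{\delta_j}u_{j-1}\in E_{j+1}\quad(1\le j\le s).
\end{equation}
The assignment $f_i\mapsto u_i$ defines a surjection of $R$-modules $J_p\to\C^d$ precisely when
$$\eta^{\delta_j}u_{j-1}-\xi u_j+\sum_{i\ge j}p_{ij}(\eta)u_i=0,\qquad j=1,\dots,s.$$
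Every term of the $j$-th equation lies in $E_{j+1}$. So this equation has a unique solution for the constants $p_{ij}(0)$, $i>j$, in terms of $\xi$, $\eta$ and the nonconstant coefficients of the $p_{ij}$. The number of nonconstant coefficients is
$$\sum_j(\delta_j-1)(d-j)=m-\binom d2 .$$

Taking $I$ to be the kernel of the surjection, we obtain a point $(J_p,I)\in H_{m,n}$. Different data give different points. Indeed $J_p$ determines $p$, and hence the $f_i$, while $\xi$ and $\eta$ are the matrices of $x$ and $y$ on $J_p/I$ in the basis $f_0,\dots,f_s$. Thus any variety $B$ of commuting pairs satisfying \eqref{triang} yields
\begin{equation}\label{family}
\dim H_{m,n}\ge m-\binom d2+\dim B .
\end{equation}

For $B$ we take block triangular matrices, the standard source of lower bounds in Higman's problem. Split the basis into four consecutive blocks of sizes $w_1,\dots,w_4\ge0$. Let $\fn$ be the space of matrices sending each block into the span of the later ones, and let $B$ be the variety of commuting pairs in $\fn$. The commutator of two elements of $\fn$ has no entries between adjacent blocks. Counting equations, we get
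$$\dim B\ge\dim\fn+\sum_{i=1}^3w_iw_{i+1}=\binom d2+\varphi(w),\qquad
\varphi(w)=\sum_{i=1}^3w_iw_{i+1}-\sum_{i=1}^4\binom{w_i}2 .$$
For $d=0,\dots,5$ choose $w$ to be, respectively,
$$(0,0,0,0),\quad(0,1,0,0),\quad(0,1,1,0),\quad(1,1,1,0),\quad(1,1,1,1),\quad(1,2,1,1),$$
and pass from $d$ to $d+6$ by adding $(1,2,2,1)$. In the six initial cases $\varphi(w)=\nu(d)$, and the step increases both sides by $d+6$. So $\varphi(w)=\nu(d)$ for all $d$. The same induction shows that $w_2+2w_3+3w_4\le3d/2$.

Finally we choose the $\delta_j$. Condition \eqref{triang} holds on $B$ provided that $\delta_j\ge2$ whenever $u_{j-1}$ and $u_j$ lie in different blocks. The smallest such choice gives
$$\sum_j\delta_j(d-j)\le\binom d2+w_2+2w_3+3w_4\le\frac{d(d+2)}2 .$$
Raising $\delta_s$ by one raises this sum by one, so every $m\ge d(d+2)/2$ occurs. Combining \eqref{adhm}, \eqref{upper} and \eqref{family}, we arrive at the second formula.

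\begin{thm}\label{second}
For all $m,d\ge1$ one has
$$\dim H_{m,m+d}\le m+\Big\lfloor\frac{d(d+6)}{12}\Big\rfloor,$$
and equality holds if $m\ge d(d+2)/2$.\qed
\end{thm}

\section{Special cases and consequences}\label{conseq}

\subsection{Small lengths and small gaps}
Since $H_{m,n}$ surjects onto $H_n$, its dimension is at least $n-1$. We can now say how far the pattern found in \cite{Ch,BE} extends.

\begin{corol}
If $m\le5$ or $d\le5$, then $\dim H_{m,n}=n-1$. For every fixed $m\ge6$, and for every fixed $d\ge6$, one has $\dim H_{m,n}\ge n$ for all large $n$.
\end{corol}

\begin{proof}
The number $m+1-\lceil\sqrt{8m}\,\rceil$ equals $-1$ for $1\le m\le5$ and is nonnegative for $m\ge6$. The number $\nu(d)-d$ equals $-1$ for $1\le d\le5$ and is nonnegative for $d\ge6$. Now apply Theorems \ref{first} and \ref{second}.
\end{proof}

\subsection{Maximal parabolic subalgebras}
Theorem \ref{second} and \eqref{adhm} show that \eqref{upper} is sharp. So the nilpotent commuting variety of the parabolic subalgebra $\fp$ with two blocks of sizes $d$ and $m\ge d(d+2)/2$ has dimension exactly
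$$\dim\fp+\lfloor d(d-6)/12\rfloor .$$
For $d=2$ this is the value $\dim\fp-1$ of \cite{BE}.

\subsection{The intermediate range}
Between the two ranges we have only an estimate. It shows that $\dim H_{m,n}=m+n-o(n)$ as soon as $d/\sqrt n\to\infty$. By Theorem \ref{second}, the dimension is instead $n+o(n)$ when $d/\sqrt n\to0$.

\begin{prop}
For all $1\le m<n$ one has $\dim H_{m,n}\ge m+n-23\,n^{3/2}/d$.
\end{prop}

\begin{proof}
Let $t$ be the largest integer with $\Delta=t(t+1)/2\le(m+n)/2$, so that $1\le t\le\sqrt{2n}$. If $d<8t$, the claimed lower bound is negative. Assume that $d\ge8t$. Then $\Delta-m>d/4$ and $n-\Delta\ge d/2$. Put $e=\lceil4t^2/d\rceil$.

Delete the multiples of $e$ from $(t,\dots,2,1)$. Their sum is at most $t^2/(2e)+t/2<d/4$, so the remaining parts add up to more than $m$. Lower the smallest part repeatedly until the sum is $m$, and call the resulting partition $\pi$.

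The numbers $\rho_j=t-j+1+\lfloor(t-j)/e\rfloor$, for $1\le j\le t$, add up to at most $\Delta+t^2/(2e)\le n$. Enlarge $\rho_1$ until their sum is $n$.

Both $\pi$ and $\rho$ have at most $t$ parts, and their runs have length at most $e$. Hence
$$c(\pi)+c(\rho)\le t(e+1)\le4t^3/d+2t\le15\,n^{3/2}/d,$$
and we conclude by \eqref{product}.
\end{proof}

\subsection{Points over finite fields}\label{finite}
To finish, we make precise the relation announced in Section \ref{motiv}. Let now $R=\Fq[[x,y]]$, and for $m,d\ge0$ let $h_{m,d}(q)$ be the number of pairs of ideals $I\subset J$ of colengths $m+d$ and $m$. Set
$$\Phi_d(z)=\sum_{m\ge0}h_{m,d}(q)\,(z/q)^m .$$
The cell decomposition of \cite{ES} gives $\Phi_0(z)=\prod_{i\ge1}(1-z^i/q)^{-1}$.

\begin{prop}
The series $N_d(z)=\dfrac{\Phi_d(z)}{\Phi_0(z)}\displaystyle\prod_{i=1}^d(1-z^i)$ is a polynomial of degree at most $\binom d2$, and
$$N_d(1)=k(U_d(q)).$$
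In particular, if $h_{m,d}(q)$ is a polynomial in $q$ for all $m\le\binom d2$, then Higman's conjecture holds for $U_d$.
\end{prop}

\begin{proof}
For an $R$-module $F$ of finite length $|F|$, put
$$\sigma(F)=\Phi_0(z)^{-1}\sum_J(z/q)^{\col J}\,\#\Surj(J,F),$$
where $J$ runs over the ideals of finite colength $\col J$. Then $\sigma(0)=1$, and $\Phi_d/\Phi_0$ is the sum of $\sigma(F)/\#\Aut F$ over the isomorphism classes of modules of length $d$.

An ideal $J$ has rank one and projective dimension at most one, so
$$\dim\Hom(J,F)-\dim\Ext^1(J,F)=|F| .$$
By Serre duality, $\Ext^1(J,F)=\Ext^2(R/J,F)$ is dual to $\Hom(F,R/J)$. Hence
$$\#\Hom(J,F)=q^{|F|}\,\#\Hom(F,R/J).$$
Sort the maps on the left by their images, and those on the right by their kernels. An ideal $J$ with an embedding $F''\to R/J$ is the same as an ideal $J'$ with a surjection $J'\to F''$, whose kernel is $J$. Summing over $J$, we obtain for $|F|=d\ge1$
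$$(1-z^d)\,\sigma(F)=\sum_{0\ne F'\subset F}q^{|F'|}z^{d-|F'|}\sigma(F/F')-\sum_{F'\subsetneq F}\sigma(F').$$

By induction, $\sigma(F)\prod_{i=1}^d(1-z^i)$ is a polynomial of degree at most $\binom d2$. Only the submodules and quotients of length $d-1$ contribute to its value at $z=1$. By induction again, this value is $(q-1)^d$ times the number $\operatorname{fl}(F)$ of composition series of $F$.

The sum of $\operatorname{fl}(F)/\#\Aut F$ over all $F$ of length $d$ is the number of commuting pairs of strictly upper triangular matrices, divided by the order $(q-1)^d\,\#U_d(q)$ of the group of invertible upper triangular matrices. By Burnside's lemma the number of such pairs is $k(U_d(q))\,\#U_d(q)$. This gives the value of $N_d(1)$.

Finally, $N_d(1)$ is a combination of the $h_{m,d}(q)$ with $m\le\binom d2$, with coefficients in $\Z[q^{-1}]$. A Laurent polynomial that takes integer values at all prime powers is a polynomial, and the last claim follows.
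\end{proof}

For example, $h_{0,2}=q+1$ and $h_{1,2}=q^2+q+1$ give $N_2(z)=q+1-z$, and $N_2(1)=q=k(U_2(q))$.

\begin{thebibliography}{99}

\bibitem{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{BE} M. Bulois and L. Evain, \emph{Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras}, J. Lie Theory 26 (2016), 497--533.

\bibitem{Ch} J. Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. 183 (1998), 39--90.

\bibitem{CV} A. Conca and G. Valla, \emph{Canonical Hilbert--Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. 57 (2008), 157--172.

\bibitem{DKK} J. Draisma, H. Kraft and J. Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. 142 (2006), 464--476.

\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

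\bibitem{Ev} A. Evseev, \emph{Conjugacy classes in parabolic subgroups of general linear groups}, J. Group Theory 12 (2009), 1--38.

\bibitem{FGLR} N. Fasola, M. Graffeo, D. Lewa\'nski and A. T. Ricolfi, \emph{Invariants of nested Hilbert and Quot schemes on surfaces}, preprint (2025).

\bibitem{GGGL} F. Giovenzana, L. Giovenzana, M. Graffeo and P. Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, preprint (2025).

\bibitem{Hi} G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) 10 (1960), 24--30.

\bibitem{Lim} M. Y. Lim, \emph{Maximizing the sum of arcs and chains in 3-noncrossing set partitions}, arXiv:2612.04923.

\bibitem{PS} I. Pak and A. Soffer, \emph{On Higman's $k(U_n(\Fq))$ conjecture}, arXiv:1507.00411.

\bibitem{Pr} A. Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. 154 (2003), 653--683.

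\bibitem{RT} T. Ryan and G. Taylor, \emph{Irreducibility and singularities of some nested Hilbert schemes}, J. Algebra 609 (2022), 380--406.

\bibitem{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.

\end{thebibliography}

\end{document}
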